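\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=25mm]{geometry}
\let\p\partial
\let\ge\geqslant
\let\le\leqslant
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathfrak L}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Classification of integrable systems of geometric type\\[1mm] with arbitrary torsion}

\vspace{8mm}
\begin{minipage}{145mm}
ABSTRACT. All third order systems of geometric type that have a higher symmetry with unit leading coefficient are described, with no assumption of isotropy or of zero torsion. They correspond bijectively to pairs formed by a triple Jordan system and a subalgebra of an associated Lie algebra. Each of them has commuting symmetries of all odd orders. Their higher conservation laws are determined. In particular, a conjecture of Meshkov and Sokolov is proved.
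\end{minipage}
\end{center}

\section{Introduction}

A system of geometric type is an evolution equation
\begin{equation}\label{sys}
u_t=u_{xxx}+3A(u_x,u_{xx})+B(u_x,u_x,u_x),
\end{equation}
where $u$ ranges over a simply connected domain $\M\subset\mathbb R^N$ and the multilinear maps $A,B$ depend smoothly on $u$. We call \eqref{sys} {\bf integrable} if it has at least one symmetry
\begin{equation}\label{sym}
u_s=G=u_n+\tilde G(u,u_1,\dots,u_{n-1}),\qquad n>3,
\end{equation}
where $u_k=\p_x^ku$ and $\tilde G$ is smooth. The unit leading coefficient rules out direct sums of an integrable and a non-integrable system.

Under point transformations $\nabla_YZ=\p_YZ+A(Y,Z)$ behaves as an affine connection. Let $T(Y,Z)=A(Y,Z)-A(Z,Y)$ be its torsion and $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ its curvature. Put
$$D=D_x+A(u_x,\cdot),\qquad X=u_x,\qquad X_k=D^kX.$$
Then \eqref{sys} becomes
\begin{equation}\label{cov}
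u_t=K=X_2+T(X,X_1)+\beta(X,X,X),
\end{equation}
where $\beta$ is the same symmetric tensor as in \cite{MS}. Define
\begin{align}
S(Y,Z)W&=R(Y,Z)W-(\nabla_WT)(Y,Z)-T(T(Y,Z),W),\label{S}\\
\{Y,Z,W\}&=\beta(Y,Z,W)+\tfrac13\big(S(Y,Z)W+S(W,Z)Y\big),\label{prod}
\end{align}
and write $L(Y,Z)=\{Y,Z,\cdot\}$, $Y^3=\{Y,Y,Y\}$. By the first Bianchi identity the cyclic sum of $S(Y,Z)W$ is zero. Hence
\begin{equation}\label{char}
\{Y,Z,W\}=\{W,Z,Y\},\qquad Y^3=\beta(Y,Y,Y),\qquad L(Y,Z)-L(Z,Y)=S(Y,Z).
\end{equation}
These three properties determine the product \eqref{prod}. A product symmetric in its outer arguments defines a {\bf triple Jordan system} if
\begin{equation}\label{J}
J(a,b,c,d)\stackrel{def}{=}[L(a,b),L(c,d)]-L(\{a,b,c\},d)+L(c,\{b,a,d\})
\end{equation}
vanishes identically.

Meshkov and Sokolov \cite{MS} listed the non-triangular integrable systems \eqref{sys} that are isotropic, i.e.\ $O_N$-invariant. There are seven of them: three with $T=0$ and four with $T\ne0$, $R=0$. For general systems they proposed the following statement.

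\head{Conjecture \cite[Conjecture 1]{MS}.} If $T=0$ and \eqref{prod} is a covariantly constant triple Jordan product, then \eqref{cov} has infinitely many local symmetries and conservation laws.

\medskip
Tensor integrability conditions for \eqref{sys} go back to Svinolupov and Sokolov. They are stated without proof in \cite{HSY} and, torsion included, in \cite[Section 7.2.3]{Sok17}. The tensor $S$ and the shape of the conditions in Theorem 1 below are due to them. Torsion-free examples were given in \cite{SS}. Sokolov \cite{Sok20} later presented necessary conditions and related examples with torsion to Bol loops\footnote{We know the paper \cite{Sok20} only through its abstract.}. For polynomial systems of mKdV type, the existence of a fifth order symmetry was characterized in Jordan terms in \cite{ShS}. We know of no published proof of an integrability criterion for \eqref{sys}, and of no proof of the Conjecture.

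Our aim is to treat the whole class \eqref{sys}. Section 2 contains necessary conditions for the existence of a symmetry. In Section 3 we prove an integrability criterion, show that one symmetry implies infinitely many, and classify the integrable systems by finite-dimensional algebraic data. In Section 4 we find the higher conservation laws and prove the Conjecture. The Appendix gives a flat system for every triple Jordan system and a matrix equation with both $T\neq 0$ and $R\ne0$. It also shows that, in the presence of torsion, an integrable system may have no higher conservation laws.

We use formal symmetries \cite{MSS}, the symbolic representation \cite{SW} and formal diagonalization of Lax operators \cite{DS}. For Hermitian symmetric spaces, the mKdV hierarchies appearing in Section 3.2 are known from \cite{AF}. For the use of parallel frames in curve flows see, e.g., \cite{Anco}.

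\section{Integrability conditions for systems of geometric type}

\subsection{Polynomials and their symbols}

A {\bf polynomial} is a tensor-valued polynomial in $X,X_1,X_2,\dots$ whose coefficients are tensor fields on $\M$. We give $X_k$ the {\bf weight} $k+1$. The {\bf degree} of a monomial is the number of its factors $X_k$, and $O(k)$ stands for terms of degree at least $k$. We write
$$f'=Df=D_0f+\dot f.$$
Here the derivation $D_0$ sends $X_k$ to $X_{k+1}$ and does not act on the coefficients. The dot applies $\nabla_X$ to the coefficients and so raises the degree by one. The notation $f\equiv g$ means $f-g\in\im D$.

Let $f$ be homogeneous of degree $k$. Its {\bf symbol} $\hat f$ is the part of $f$, evaluated at $X_j=\sum_{i=1}^k\xi_i^jY_i$, that is linear in each of the vectors $Y_1,\dots,Y_k$. The symbol determines $f$. The operator $D_0$ multiplies it by $\sum\xi_i$, and the derivation $X_j\mapsto X_{j+3}$ multiplies it by $\sum\xi_i^3$. Thus $f\in\im D_0$ iff $\hat f$ vanishes on the hyperplane $\sum\xi_i=0$, and $D_0$ and $D$ are injective in positive weight. We often use two simple rules.
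\begin{itemize}
\item If $f\equiv0$ and $f=O(2)$, then the lowest degree part of $f$ lies in $\im D_0$.
\item If $f(X,X_1)=D_0c(X)$, where $c$ has degree $k$, then $k\,c(X)=f(X,X)$.
\end{itemize}

\subsection{The formal symmetry}

Introduce the operators
$$\tau=T(X,\cdot),\quad \tau_1=T(X_1,\cdot),\quad r=R(\cdot,X)X,\quad \gamma=3\beta(X,X,\cdot),\quad \rho=L(X,X).$$
Then
\begin{equation}\label{rho}
\tau'=\tau_1+\dot\tau,\qquad 3\rho=\gamma+\Sigma,\qquad \text{where}\quad \Sigma=S(\cdot,X)X=r+\dot\tau-\tau^2 .
\end{equation}
Let $\delta_Y$ be the covariant derivative along the flow $u_s=Y$. We have
$$\delta_YX=(D-\tau)Y,\qquad [\delta_Y,D]=R(Y,X).$$
The covariant linearization of a flow $G$ is the operator $F_GY=\delta_YG+T(G,Y)$. For \eqref{cov} these formulas give
\begin{gather}
F_K=(D+\tau)\big(D(D-\tau)+r\big)+(\gamma-\tau_1)(D-\tau)+Q_0,\label{FK}\\
Q_0Y=R(Y,X)X_1+(\nabla_YT)(X,X_1)+(\nabla_Y\beta)(X,X,X)+T(K,Y).\nonumber
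\end{gather}
Note that $F_K$ has no term with $D^2$.

Since $F_G=G_*+A(G,\cdot)$, where $G_*$ is the Fr\'echet derivative, $\delta_G-F_G$ is the operator of commutation with the flow $G$. So, for a symmetry $G$, it commutes with $H=\delta_K-F_K$:
\begin{equation}\label{HF}
[H,F_G]=[H,\delta_G]=R(K,G)+[\delta_G,F_K].
\end{equation}
The right hand side is an operator of order at most two.

\head{Lemma 1.} If \eqref{cov} has a symmetry \eqref{sym}, then it has a polynomial symmetry $G=X_{n-1}+O(2)$ of weight $n$. Moreover, $R(K,X)=\Theta'$ with $\Theta=R(X_1,X)$, and the tensor
$$\mathcal N(Y,Z,W)=(\nabla_YR)(Z,W)-R(Y,T(Z,W))$$
is zero.

\head{Proof.} If $f'$ is a polynomial, then so is $f$. This follows by downward induction from
$$\frac{\p f}{\p u_{j-1}}=\frac{\p f'}{\p u_j}-D\frac{\p f}{\p u_j},\qquad j\ge2.$$
Let $F_G=\sum g_kD^k$, $g_n=1$. For $k\ge1$ the coefficient of $D^{k+2}$ in \eqref{HF} expresses $3g_k'$ through the $g_j$ with $j>k$. By induction, $g_k$ is a polynomial of weight at most $n-k$, and the same holds for $\p G/\p u_k$. Hence $G$ is a polynomial of weight at most $n$. As $K$ is homogeneous, we may replace $G$ by its component of weight $n$.

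Let $\Lambda=D+\cdots$ be the $n$-th root of $F_G$ in the ring of formal series in $D^{-1}$. If $[H,\Lambda]$ has leading term $cD^j$, then $[H,\Lambda^k]$ has leading term $kcD^{j+k-1}$. Therefore
\begin{equation}\label{ord}
\operatorname{ord}\,[H,\Lambda^3]\le5-n .
\end{equation}
Write
\begin{equation}\label{cube}
\Lambda^3=F_K+w_2D^2+w_1D+\Theta+m_1D^{-1}+m_2D^{-2}+\cdots .
\end{equation}
The coefficients $w_2,w_1,\Theta,\dots$ have weights $1,2,3,\dots$ In
$$[H,\Lambda^3]=[\delta_K,\Lambda^3]-[F_K,\Lambda^3-F_K]$$
the coefficients of $D^4$, $D^3$, $D^2$ give in turn $w_2=0$, $w_1=0$, $\Theta'=R(K,X)$. The last relation reads
$$\big(\Theta-R(X_1,X)\big)'=-\mathcal N(X,X_1,X)+R(X^3,X).$$
The right hand side is $O(3)$, so $\Theta-R(X_1,X)$ is a cubic form $c(X)$ with $D_0c=-\mathcal N(X,X_1,X)$. Then $3c=-\mathcal N(X,X,X)=0$, and hence $\mathcal N(Y,Z,Y)=0$. Thus $\mathcal N$ is totally skew-symmetric. Its cyclic sum vanishes by the second Bianchi identity, so $\mathcal N=0$. \hfill$\square$

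\medskip
From now on in this section the system is integrable. By Lemma 1 the derivation $\p_t=\delta_K+\Theta$ commutes with $D$. On scalars it is the usual total $t$-derivative. On tensor fields it acts as $\nabla_{X_2}+O(2)$, and it annihilates parallel tensors, since the curvature does. From \eqref{rho} and \eqref{FK} we obtain
\begin{equation}\label{Xt}
\p_tX=(D-\tau)K+rX_1=X_3+3\rho X_1+O(4)
\end{equation}
and $H=\p_t-D^3-PD-Q$, where
\begin{equation}\label{PQ}
P=3(\rho-\tau'),\qquad Q=-\tau''+r'-\tau\tau'+\tau r+(\tau_1-\gamma)\tau+Q_0+\Theta .
\end{equation}

\head{Lemma 2.} (i) If $f=O(3)$ and $\p_tf\equiv0$, then $f\equiv0$.

(ii) Let $f=g(X,X_m)+c+O(4)$, where $c$ has degree three and the tensor-valued form $g$ satisfies $g(Y,Z)=(-1)^mg(Z,Y)$. If $\p_tf\equiv O(4)$, then $\nabla g=0$ and $c\in\im D_0$.

\head{Proof.} (i) Let $f_k$, $k\ge3$, be the lowest degree part of $f$. Then $(\sum\xi_i^3)\hat f_k$ vanishes on the hyperplane $\sum\xi_i=0$, while $\sum\xi_i^3$ is not identically zero there. So $f_k=D_0\theta$ and $f-\theta'=O(k+1)$. We repeat this step. The process stops because the degree does not exceed the weight.

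(ii) The symbol of $g(X,X_m)$ is $s(\xi_2,\xi_3)\,g(Y_2,Y_3)$ with $s=\xi_3^m+(-\xi_2)^m$. Let $\theta$ have the symbol $(\xi_2^2-\xi_2\xi_3+\xi_3^2)\,s\,g(Y_2,Y_3)$. Then $\p_tf-\theta'=O(3)$, and its cubic part has the symbol
$$\sum_{\rm cyc}(\xi_1^2-\xi_2^2+\xi_2\xi_3-\xi_3^2)\,s(\xi_2,\xi_3)\,(\nabla_{Y_1}g)(Y_2,Y_3)+(\xi_1^3+\xi_2^3+\xi_3^3)\,\hat c.$$
It must vanish on the plane $\xi_1+\xi_2+\xi_3=0$. On this plane we get
$$\sum_{\rm cyc}\xi_2\xi_3\,s(\xi_2,\xi_3)\,(\nabla_{Y_1}g)(Y_2,Y_3)+\xi_1\xi_2\xi_3\,\hat c=0.$$
The point $(0,-1,1)$ gives $\nabla g=0$. Then $\hat c$ vanishes on the plane. \hfill$\square$

\head{Lemma 3.} If $n\ge5$, then there is a polynomial $m_1$ such that
\begin{equation}\label{cond}
\p_tP=3m_1',\qquad \p_tQ\equiv[P,m_1].
\end{equation}

\head{Proof.} By \eqref{cube}, the coefficients of $D$ and $D^0$ in $[H,\Lambda^3]$ are
$$\p_tP-3m_1'\qquad\text{and}\qquad \p_tQ-[P,m_1]-3m_1''-3m_2'.$$
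For $n\ge6$ they vanish by \eqref{ord}.

Let $n=5$. The operator $[\p_t,\delta_G]$ has order zero, so $\p_tR(G,X)=[[\p_t,\delta_G],D]\equiv0$. Also
$$R(G,X)=\big(R(X_3,X)-R(X_2,X_1)\big)'+O(3).$$
By Lemma 2(i), $R(G,X)=\Theta_G'$ for some polynomial $\Theta_G$ of weight five. Then $\delta_G+\Theta_G$ commutes with $D$. Since $F_K$ has no term with $D^2$, the operator $[H,F_G+\Theta_G]=[H,\delta_G+\Theta_G]$ has order at most one. Taking for $\Lambda$ the fifth root of $F_G+\Theta_G$, we get $\operatorname{ord}[H,\Lambda^3]\le-1$ and conclude as before. \hfill$\square$

\section{Classification of integrable systems \eqref{sys}}

\subsection{Classification statements}

\head{Theorem 1.} For a system \eqref{sys} the following are equivalent.
\begin{itemize}
\item[(a)] It has a symmetry \eqref{sym} of some order $n>3$.
\item[(b)] The product \eqref{prod} is a covariantly constant triple Jordan product, and
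\begin{equation}\label{crit}
(\nabla_YR)(Z,W)=R\big(Y,T(Z,W)\big),\qquad T(Y,Y^3)=0.
\end{equation}
\item[(c)] It belongs to a hierarchy of commuting local flows $u_{t_n}=K_n$, $n=1,3,5,\dots$, where $K_n=X_{n-1}+O(2)$ is a polynomial of weight $n$ and $K_3=K$.
\end{itemize}

Conditions (b) are overdetermined partial differential equations for $A$ and $B$. The next theorem gives their general solution.

Let $V$ be a triple Jordan system and $S(a,b)=L(a,b)-L(b,a)$. Denote by $\g(V)$ the Lie algebra generated by the vector space $V$ with the relations
\begin{equation}\label{rel}
[c,[a,b]]=S(a,b)c,\qquad [a,a^3]=0.
\end{equation}
By Lemma 4 below, $\g(V)=V\oplus[V,V]$. The Lie algebra $\Der V$ of derivations of $V$ acts on $\g(V)$. A subalgebra $\h$ of the semidirect sum $\mathfrak a(V)=\Der V\ltimes\g(V)$ is called {\bf admissible} if, as a vector space,
$$\mathfrak a(V)=\Der V\oplus V\oplus\h .$$

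\head{Theorem 2.} Germs of integrable systems \eqref{sys} at a point $u_0$, up to point transformations, are in one-to-one correspondence with isomorphism classes of pairs $(V,\h)$, where $V$ is an $N$-dimensional triple Jordan system and $\h$ is an admissible subalgebra. Here $V$ is the tangent space at $u_0$ with the product \eqref{prod}, and
\begin{equation}\label{h}
\h=\operatorname{span}\big\{[a,b]+T(a,b)+R(a,b)\ :\ a,b\in V\big\}.
\end{equation}
The curvature vanishes identically iff $\h\subset\g(V)$. The torsion vanishes identically iff $\h$ is the subalgebra $\h_0=\operatorname{span}\{[a,b]+S(a,b)\}$.

\head{Remark 1.} In particular, an integrable system is locally determined, up to point transformations, by the values of $T$, $\nabla T$, $R$ and $\beta$ at one point. The answer is not a finite list, because every triple Jordan system occurs in it.

\head{Remark 2.} The choice $\h=\h_0$ gives the symmetric spaces with a parallel Jordan product, whose geometry is known (see \cite{Ber} and \cite[Theorem 7.4]{Sok17}). A decomposition $\g(V)=V\oplus\h$ is the infinitesimal datum of a local Bol loop \cite{MiS}, in agreement with \cite{Sok20}. Example 2 belongs to neither class.

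\subsection{Proof of Theorem 1}

Clearly (c) implies (a).

\head{Implication (a) $\Rightarrow$ (b).} Let $G$ be as in Lemma 1. That lemma already gives the first identity in \eqref{crit}.

\head{Case A: $n=4$.} The equation $HG=0$ reads $(\p_t-D^3)G=PG'+QG$, and $Q=O(2)$. The quadratic part of the right hand side is $-3T(X_1,X_4)$. The quadratic part of the left hand side has a symbol divisible by $\xi_1+\xi_2$. Evaluating at $(1,-1)$, we get $T=0$. Then $G$ has no quadratic part, and $Q=3R(\cdot,X)X_1+O(3)$ by the first Bianchi identity.

The cubic terms now show that the symbol of
$$\rho X_4+R(X_3,X)X_1-D_0^3(\rho X_1)$$
vanishes at $(\xi,-\xi,\zeta)$. The coefficient of $\xi^3\zeta$ gives $R=0$, and then the coefficient of $\xi^4$ gives $\beta=0$. So (b) holds trivially.

\head{Case B: $n\ge5$.} We examine the two conditions \eqref{cond}. Put $\rho(a,b)=\frac12(L(a,b)+L(b,a))$, so that $\rho=\rho(X,X)$.

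\medskip
{\it The first condition} says that $\p_t\rho=\mu'$, where $\mu=m_1+\p_t\tau$. By Lemma 2(ii) the tensor $\rho(\cdot,\cdot)$ is parallel, and hence so is $\beta$. By \eqref{Xt},
$$\p_t\rho=\big(\rho''-3\rho(X_1,X_1)\big)'+6\rho(X,\{X,X,X_1\})+O(5).$$
Therefore
\begin{equation}\label{mu}
\mu=\rho''-3\rho(X_1,X_1)+O(4),
\end{equation}
and $4\rho(X,\{X,X,X_1\})=D_0\,\rho(X,X^3)$. The latter relation is the identity
\begin{equation}\label{I1}
2\rho(a,\{a,a,b\})=\rho(b,a^3)+\rho(a,\{a,b,a\}).
\end{equation}

{\it The second condition.} Integration by parts gives
$$[P,m_1]=3[\rho-\tau',\mu-\p_t\tau]\equiv3[\rho,\mu]+\p_t\big(3[\tau,\rho]+\tfrac32[\tau',\tau]\big).$$
So the condition takes the form
\begin{equation}\label{eta}
\p_t\eta\equiv3[\rho,\mu],\qquad \eta=Q-3[\tau,\rho]-\tfrac32[\tau',\tau].
\end{equation}
In \eqref{PQ} we drop $r'-\tau''$, use $\nabla\beta=0$, and replace $T(X_2,\cdot)$ by $-(\nabla_XT)(X_1,\cdot)$. This gives $\eta\equiv\eta_2(X,X_1)+\eta_3$, where
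\begin{align*}
\eta_2(Y,Z)W&=R(W,Y)Z-R(Y,Z)W+(\nabla_WT)(Y,Z)-(\nabla_YT)(Z,W)\\
&\quad+T(T(Y,Z),W)+\tfrac12T(Y,T(Z,W))-\tfrac12T(Z,T(Y,W)),\\[1mm]
\eta_3&=\tfrac12\tau\dot\tau-\tfrac32\dot\tau\tau+\tau r-\gamma\tau+T(X^3,\cdot)-3[\tau,\rho].
\end{align*}
We have $\eta_2(X,X)=r-\dot\tau$ and, by \eqref{S},
$$\eta_2(Y,Z)W-\eta_2(Z,Y)W=S(Z,W)Y+S(W,Y)Z-2S(Y,Z)W=-3S(Y,Z)W.$$
Integrating the symmetric part of $\eta_2$ by parts, we find
$$\eta\equiv-\tfrac32S(X,X_1)+c(X),\qquad c=\eta_3-\tfrac12(\dot r-\ddot\tau).$$
Since $[\rho,\mu]=O(4)$, Lemma 2(ii) yields $\nabla S=0$ and $c\in\im D_0$. Thus $L(a,b)=\rho(a,b)+\frac12S(a,b)$ is parallel. As $c$ depends on $X$ only, $c=0$.

Now $\mathcal N=0$ gives $\dot r=r\tau$, and $\dot\Sigma=0$ gives $\ddot\tau=-r\tau+\dot\tau\tau+\tau\dot\tau$. With \eqref{rho} we obtain
$$0=c=[\tau,\,r+\dot\tau-\Sigma]-\tau\gamma+T(X^3,\cdot)=T(X^3,\cdot)-\tau\gamma .$$
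Applied to $X$, this reads $-4T(X,X^3)=0$, which is the second identity in \eqref{crit}.

Next consider the terms of degree four in \eqref{eta}. By \eqref{Xt} and \eqref{mu},
$$\p_t\eta\equiv-3S(\p_tX,X_1)\equiv-9S(\rho X_1,X_1)+O(5),\qquad 3[\rho,\mu]\equiv-9[\rho,\rho(X_1,X_1)]+O(5).$$
An element of $\im D_0$ that involves only $X,X_1$ and is quadratic in $X_1$ is zero. Hence
\begin{equation}\label{I2}
[L(a,a),L(b,b)]=S(\{a,a,b\},b).
\end{equation}

{\it The Jordan identity} follows from \eqref{I1} and \eqref{I2}. We use twice the fact that a trilinear map is zero if it is skew-symmetric in one pair of arguments and symmetric in another.

By \eqref{J}, the vector $J(a,b,c,d)v$ is symmetric in $c,v$. Identity \eqref{I2} says that $J(a,a,c,d)$ is skew-symmetric in $c,d$. So $J(a,a,c,d)=0$, i.e.\ $J$ is skew-symmetric in its first two arguments. The expression
$$J(a,b,a,a)+J(a,a,a,b)-J(b,a,a,a)-J(a,a,b,a)$$
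equals twice the difference of the two sides of \eqref{I1}. Hence $J(a,b,a,a)=0$.

The vector
$$\Delta(b,d;a,c,v)=J(a,b,c,d)v-J(a,d,c,b)v=\sum_{{\rm cyc}(a,c,v)}\big(\{a,b,\{c,d,v\}\}-\{a,d,\{c,b,v\}\}\big)$$
is symmetric in $a,c,v$, and we have shown that $\Delta(b,a;a,a,v)=0$. Linearizing $\Delta(b,a;a,a,a)=0$ in $a$, we get
$$\Delta(b,d;a,a,a)=-3\Delta(b,a;a,a,d)=0.$$
So $\Delta=0$, and $J(a,b,c,d)$ is symmetric in $b,d$. Being skew-symmetric in $a,b$, it is zero. This proves (b).

\head{Implication (b) $\Rightarrow$ (c).} Let $V$ be the tangent space at $u_0$ with the product \eqref{prod}. We construct a hierarchy with a zero curvature representation in $\g(V)$, and then transfer it to $\M$ by an action of $\g(V)$ on frames.

We need the universal Tits--Kantor--Koecher algebra of $V$ \cite[Section 5.1]{CS}. It is the Lie algebra $\LL=V^+\oplus\LL_0\oplus V^-$, where $V^\pm$ are abelian copies of $V$ and
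$$\LL_0=(V\otimes V)\big/\operatorname{span}\big(\{a,b,a\}\otimes b-a\otimes\{b,a,b\}\big).$$
If $\langle a,b\rangle$ is the class of $a\otimes b$, the brackets are, up to a change of notation,
\begin{gather*}
[b^-,a^+]=\langle a,b\rangle,\qquad[\langle a,b\rangle,c^+]=\{a,b,c\}^+,\qquad[\langle a,b\rangle,c^-]=-\{b,a,c\}^-,\\
[\langle a,b\rangle,\langle c,d\rangle]=\langle\{a,b,c\},d\rangle-\langle c,\{b,a,d\}\rangle .
\end{gather*}
We adjoin the grading element $E$, with $[E,a^\pm]=\pm a^\pm$ and $[E,\LL_0]=0$. The formulas $\varepsilon a^\pm=a^\mp$, $\varepsilon\langle a,b\rangle=-\langle b,a\rangle$, $\varepsilon E=-E$ define an involution.

\head{Lemma 4.} The map $a\mapsto a^++a^-$ extends to an isomorphism of $\g(V)$ onto the fixed subalgebra of $\varepsilon$.

\head{Proof.} We have $S(a,a^3)=J(a,a,a,a)=0$, and $\langle a^3,a\rangle=\langle a,a^3\rangle$ by the definition of $\LL_0$. The elements $a^++a^-$ satisfy \eqref{rel} and generate the fixed subalgebra, which is
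$$V\oplus\Big(\Lambda^2V\big/\operatorname{span}\big(\{a,b,a\}\wedge b+\{b,a,b\}\wedge a\big)\Big).$$
Since $\g(V)=V+[V,V]$, it is enough to check that $k_1=0$ in $\g(V)$, where
$$k_1=[\{a,b,a\},b]+[\{b,a,b\},a],\qquad k_2=[\{a,a,b\},b]+[\{a,b,b\},a].$$
Expanding $[[a,b],[a,b]]=0$ by the first relation \eqref{rel} gives $k_1=k_2$. The part of $[(a+b)^3,a+b]=0$ quadratic in $a$ gives $k_1+2k_2=0$. \hfill$\square$

\medskip
{\it The hierarchy.} Let $p$ be a $V$-valued unknown, identified with $p^++p^-$, and give $p_k=D_x^kp$ the weight $k+1$. Put $\mathcal L=D_x+\lambda E+p$. As in \cite{DS}, there is a unique series $\Phi=\sum_{k\ge1}\lambda^{-k}\Phi_k$ with values in $V^+\oplus V^-$ such that
\begin{equation}\label{diag}
e^{\ad\Phi}\mathcal L=D_x+\lambda E+h,\qquad h=\sum_{k\ge2}\lambda^{1-k}h_k,\quad h_k\in\LL_0 .
\end{equation}
Indeed, the coefficient of $\lambda^{1-k}$ expresses $h_k+[E,\Phi_k]$ through the earlier terms. Both $\Phi_k$ and $h_k$ are differential polynomials in $p$ of weight $k$, and by uniqueness they are $\Aut V$-equivariant.

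The series $\Omega=e^{-\ad\Phi}E=E+\sum_{k\ge1}\lambda^{-k}\Omega_k$ commutes with $\mathcal L$. That is, with $\Omega_0=E$,
\begin{equation}\label{rec}
D_x\Omega_k+[p,\Omega_k]+[E,\Omega_{k+1}]=0 .
\end{equation}
This recursion gives
$$\Omega_1=p,\qquad\Omega_2=p_1^--p_1^++\langle p,p\rangle,\qquad\Omega_3=p_2+p^3-[p,p_1],$$
and shows that for odd $n$ the linear part of $\Omega_n$ is $p_{n-1}$.

A series that commutes with $\mathcal L$ and vanishes at $p=0$ is zero. Indeed, its leading coefficient commutes with $E$, and the next equation shows that this coefficient is annihilated by $D_x$. Applying this to $\Omega(\lambda)+\varepsilon\Omega(-\lambda)$, we see that $\Omega_n\in\g(V)$ for odd $n$. For such $n$ put
$$\p_np=D_x\Omega_n+[p,\Omega_n].$$
By \eqref{rec} the right hand side lies in $\g(V)\cap(V^+\oplus V^-)=V$. For $n=3$ this is the Jordan mKdV equation $\p_3p=p_3+3\{p,p,p_1\}$.

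Let $\Pi_n$ be the part of $\lambda^n\Omega$ that is polynomial in $\lambda$. Then $[\p_n+\Pi_n,\mathcal L]=0$ by \eqref{rec}. The series $\p_n\Omega+[\Pi_n,\Omega]$ therefore commutes with $\mathcal L$. It vanishes at $p=0$, so it is zero. It follows that $\p_m\Pi_n-\p_n\Pi_m+[\Pi_m,\Pi_n]$ is the polynomial part of $[\lambda^m\Omega-\Pi_m,\lambda^n\Omega-\Pi_n]$, which is zero. Hence the flows $\p_n$ commute, and at $\lambda=0$ we get
\begin{equation}\label{zc}
\p_m\Omega_n-\p_n\Omega_m+[\Omega_m,\Omega_n]=0\quad\text{in }\g(V),\qquad \p_1=D_x .
\end{equation}

{\it The action on frames.} Let $\pi:\PP\to\M$ be the bundle of isomorphisms $e:V\to T_u\M$ of triple systems. Since the product is parallel, $\PP$ is a principal $\Aut V$-bundle preserved by parallel transport. For $a\in V$ let $a^*$ be the horizontal vector field on $\PP$ with $\pi_*a^*=ea$. For $\varphi\in\Der V$ let $\varphi^*$ be the vertical field generated by $\varphi$. The structure equations \cite[Chapter III]{KN} read
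\begin{equation}\label{str}
[\varphi^*,\psi^*]=[\varphi,\psi]^*,\qquad[\varphi^*,a^*]=(\varphi a)^*,\qquad[a^*,b^*]=-T(a,b)^*-R(a,b)^*,
\end{equation}
where tensors are evaluated in the current frame $e$. The field $c^*$ acts on their components as $\nabla_c$. Therefore
\begin{equation}\label{triple}
[c^*,[a^*,b^*]]=\big(S(a,b)c\big)^*-\mathcal N(c,a,b)^* .
\end{equation}
By (b), $\mathcal N=0$ and the components of $S$ are constant on $\PP$. Differentiating $T(a,a^3)=0$ gives $(\nabla_cT)(a,a^3)=0$. Since $S(a,a^3)=0$, formula \eqref{S} gives $R(a,a^3)=0$, and so $[a^*,(a^3)^*]=0$. Thus the fields $a^*$ satisfy \eqref{rel}. The map $*$ therefore extends to a homomorphism of $\mathfrak a(V)$ into the vector fields on $\PP$.

Extend the derivations $\p_n$ to $C^\infty(\PP)[p,p_1,\dots]$ by setting $\p_nf=\Omega_n^*f$ for $f\in C^\infty(\PP)$. By \eqref{zc} they still commute. As $D_x=\p_1$ moves the frame horizontally, $X=ep$ and $X_k=ep_k$. Write $\Omega_n=v+\sum_i[a_i,b_i]$ with $V$-valued $v,a_i,b_i$. By \eqref{str},
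\begin{equation}\label{Kn}
\p_nu=K_n=ev-\sum_iT(ea_i,eb_i).
\end{equation}
Substitute $p_k=e^{-1}X_k$. By equivariance the result does not depend on $e$, so $K_n$ is a polynomial on $\M$ of weight $n$ with linear part $X_{n-1}$. The flows $K_n$ commute, being restrictions of commuting derivations. The formula for $\Omega_3$ gives $K_3=X_2+X^3+T(X,X_1)=K$. \hfill$\square$

\subsection{Proof of Theorem 2}

For an integrable system we have constructed an action of $\mathfrak a(V)$ on $\PP$. The fields coming from $\Der V\oplus V$ form a basis at every point. So the action is transitive, and the isotropy subalgebra $\h$ of the identity frame over $u_0$ is admissible. By \eqref{str} it is given by \eqref{h}. A point transformation induces an isomorphism of the pairs $(V,\h)$.

A transitive action of a Lie algebra is determined near a point by its isotropy subalgebra. Hence an isomorphism of two pairs gives a local diffeomorphism of the frame bundles that matches the fields $\varphi^*$ and $a^*$. It descends to a point transformation preserving the connection and the triple product, and therefore the system.

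Conversely, let $\h$ be admissible. Take a Lie group with Lie algebra $\mathfrak a(V)$, and let $\PP$ be its local quotient by the left action of $\h$. Left-invariant fields give a transitive action $*$ on $\PP$ with isotropy subalgebra $\h$. Near the base point the fields from $\Der V\oplus V$ form a basis. Let $\pi:\PP\to\M$ be the local quotient by the orbits of $\Der V$. Each point of $\PP$ defines a frame $e:a\mapsto\pi_*a^*$ on $\M$.

The relation $[\varphi^*,a^*]=(\varphi a)^*$ shows that the flow of $\varphi^*$ replaces $e$ by $e\exp(s\varphi)$ and preserves the distribution spanned by the $a^*$. So $\PP$ is an open piece of a principal $\Aut V$-bundle of frames with a connection whose horizontal fields are the $a^*$. The frames carry the product of $V$ to a parallel Jordan product on $\M$. Define $\beta$ by $\beta(Y,Y,Y)=Y^3$.

Formulas \eqref{str} and \eqref{triple} hold for any connection. Comparing them with \eqref{rel}, we obtain \eqref{crit} and see that the tensor \eqref{S} equals $L(Y,Z)-L(Z,Y)$. By \eqref{char} our product coincides with \eqref{prod}. By Theorem 1 the system \eqref{cov} is integrable, and its pair is $(V,\h)$.

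By \eqref{h}, the inclusion $\h\subset\g(V)$ means $R(u_0)=0$. Along any curve the first identity \eqref{crit} is a linear homogeneous differential equation for $R$, so then $R=0$ everywhere. If $T=0$, then $R=S$ and $\h=\h_0$. Conversely, $\h_0$ commutes with $V$ and is stable under $\Der V$, so it is an ideal. If it is the isotropy subalgebra, it acts trivially. Then $[a^*,b^*]$ is vertical everywhere, which means $T=0$. \hfill$\square$

\section{Conservation laws}

A conserved density is a scalar polynomial $f$ with $\p_tf\equiv0$. It is trivial if $f\equiv0$. Its components of different weights are conserved separately. A bilinear form $g$ is called {\bf invariant} if
\begin{equation}\label{inv}
g(\{a,b,c\},d)=g(c,\{b,a,d\}).
\end{equation}

\head{Theorem 3.} Let \eqref{sys} be integrable. Every conserved density of weight $m+2\ge2$ is equivalent to
$$g(X,X_m)+O(3),\qquad\text{where}\quad\nabla g=0,\quad g(a,b)=(-1)^mg(b,a).$$
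The density is trivial iff $g=0$. Every invariant form with these two properties occurs, and for $m\ge2$ only invariant forms occur.

\head{Proof.} Integration by parts brings a density $f$ to the form $g(X,X_m)+O(3)$ with the stated symmetry of $g$. The symbol of the quadratic part at $(-1,1)$ is $2g$, so $f$ is non-trivial if $g\ne0$. By Lemma 2, $f$ is trivial if $g=0$, the form $g$ is parallel, and we may assume $f=g(X,X_m)+O(4)$.

By \eqref{Xt}, $\p_t\,g(X,X_m)\equiv6g(\rho X_1,X_m)+O(5)$. At the point $(\xi,-\xi,\zeta,-\zeta)$ both $\sum\xi_i$ and $\sum\xi_i^3$ vanish, so the symbol of $g(\rho X_1,X_m)$ must vanish there. The symbol of $\rho X_1$ at $(\xi,-\xi,\zeta)$, on vectors $a,b,c$, is $(\zeta+\xi)\{a,b,c\}+(\zeta-\xi)\{b,a,c\}$. Let $I(a,b)$ be the difference of the two sides of \eqref{inv}. On vectors $a,b,c,d$ we obtain
$$(-\zeta)^m\big((\zeta+\xi)I(a,b)+(\zeta-\xi)I(b,a)\big)=0\pmod{\xi^m}.$$
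For $m\ge2$ this forces $I=0$.

Conversely, let $g$ be parallel and invariant. For $e\in\PP$ the formula $\chi\langle a,b\rangle=g(ea,eb)$ defines a linear form on $\LL_0$ that vanishes on $[\LL_0,\LL_0]$. Its coefficients are annihilated by the fields $a^*$, and hence by all $\p_n$.

Write $e^{\ad\Phi}(\p_n+\Pi_n)=\p_n+\lambda^nE+j$, where $j$ takes values in $\LL$. This operator commutes with \eqref{diag}:
$$\p_nh=D_xj+\lambda[E,j]+[h,j].$$
The $V^\pm$-components of $j$ vanish, as one sees from their leading coefficients in $\lambda$. Hence $\p_n\chi(h)=D_x\chi(j)$. By equivariance, the coefficients of $\chi(h)$ and $\chi(j)$ are polynomials on $\M$.

It remains to find the quadratic part. By \eqref{diag} the linear part of $\Phi$ is
$$\Phi_{\rm lin}=\big((\lambda+D_x)^{-1}p\big)^+-\big((\lambda-D_x)^{-1}p\big)^-,$$
and the quadratic part of $h$ is $\frac12[\Phi_{\rm lin},p]$. For $h_{m+2}$ this gives $-\frac12\big(\langle p,p_m\rangle+(-1)^m\langle p_m,p\rangle\big)$. Thus $-\chi(h_{m+2})\equiv g(X,X_m)+O(3)$. \hfill$\square$

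\head{Corollary.} An integrable system has a non-trivial conservation law of every positive even weight if $T=0$, or $R=0$, or $\{V,V,V\}=V$. In particular, the Conjecture is true.

\head{Proof.} We need a non-zero parallel invariant symmetric form. Taking the trace of \eqref{J}, we see that $\tr L(a,b)$ is invariant. The transpose of an invariant form is invariant. So
$$g_0(a,b)=\tr L(a,b)+\tr L(b,a)$$
is suitable unless it is zero.

Suppose $g_0=0$. The Killing form $\kappa$ of $\LL+\mathbb RE$ satisfies
$$\kappa(a^+,b^-)=\kappa(E,[a^+,b^-])=-g_0(a,b)=0.$$
By the grading, $V^\pm$ lie in the kernel of $\kappa$, which is a solvable ideal. So $\LL$ is solvable, $[\LL,\LL]\ne\LL$, and hence $\{V,V,V\}\ne V$.

The covectors that vanish on all triple products then form a non-zero parallel subbundle of $T^*\M$. It is flat if $R=0$. It is also flat if $T=0$, since then $R(Y,Z)W=S(Y,Z)W$ is a difference of triple products. For a non-zero parallel section $\ell$, the form $g=\ell\otimes\ell$ is suitable.

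Under the hypotheses of the Conjecture, $T=0$ and $R=S$ is parallel, so \eqref{crit} holds. Theorem 1 supplies the symmetries. \hfill$\square$

\section{Appendix. Examples with $T\ne0$}

In Examples 1 and 2 we exhibit horizontal fields $p^*$ that satisfy \eqref{rel} on a bundle of frames with structure group in $\Aut V$. As in Section 3.3, the system
\begin{equation}\label{recipe}
u_x=\pi_*p^*,\qquad u_t=\pi_*\big(p_{xx}+p^3-[p,p_x]\big)^*
\end{equation}
is then integrable. Equation numbers from \cite{MS} refer to the arXiv version.

\head{Example 1.} Let $V$ be any triple Jordan system and let $u\in V$ be close to zero. Declare the fields $p^*=p+\frac12\{u,p,u\}$ parallel. The identity $\Delta=0$ from Section 3.2 gives $[p^*,q^*]=S(p,q)u$. As $S(p,q)$ is a derivation of $V$, relations \eqref{rel} hold. We obtain the system
$$u_t=q+\tfrac12\{u,q,u\}-S(p,p_x)u,\qquad\text{where}\quad q=p_{xx}+p^3,\quad p+\tfrac12\{u,p,u\}=u_x .$$
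Here $\h=[V,V]$ and $R=0$, while $T\ne0$ whenever $S\ne0$.

For the vector products
$$\{p,q,v\}=-\nu\,(p,q)v-\nu\,(v,q)p-(\nu-1)(p,v)q,\qquad \nu=1,\ \tfrac12,$$
one can instead take $p^*=\sqrt{a+(u,u)}\;p$ with a constant $a$. Then $[p^*,q^*]=(u,p)q-(u,q)p$, and \eqref{recipe} becomes
\begin{equation}\label{vec}
u_t=u_{xxx}-\frac{3(u,u_x)}{a+(u,u)}\,u_{xx}-3\left(\frac{\nu\,(u_x,u_x)}{a+(u,u)}-\frac{(u,u_x)^2}{(a+(u,u))^2}\right)u_x .
\end{equation}
For $a\ne0$ and $a=0$ these are, up to point transformations, the four equations (3.3)--(3.6) of \cite{MS}, i.e.\ all equations with torsion found there.

\head{Example 2.} Let $V$ be the simple triple Jordan system of $n\times m$ matrices with $\{p,q,v\}=-pq^\top v-vq^\top p$. Fix a symmetric $n\times n$ matrix $a$, and let $U\in V$ be such that $a+UU^\top$ is positive definite. The frames $p\mapsto Cp$ with $CC^\top=a+UU^\top$ form an $O_n$-bundle. Define
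$$p^*(U)=Cp,\qquad p^*(C)=Up^\top .$$
This is right multiplication of the block row $(U\ \,C)$ by $\left(\begin{smallmatrix}0&p^\top\\ p&0\end{smallmatrix}\right)$, and these matrices satisfy \eqref{rel}. Formula \eqref{recipe} gives
$$U_t=C(p_{xx}-2pp^\top p)-U(p^\top p_x-p_x^\top p)=U_{xxx}-3Up^\top p_x-3U_xp^\top p .$$
Eliminating $p$, we get
\begin{equation}\label{mat}
U_t=U_{xxx}-3UU_x^\top\Gamma U_{xx}-3U_xU_x^\top\Gamma U_x+3UU_x^\top\Gamma UU_x^\top\Gamma U_x,\qquad\Gamma=(a+UU^\top)^{-1}.
\end{equation}
By \eqref{str},
$$T(Y,Z)=U(Z^\top\Gamma Y-Y^\top\Gamma Z),\qquad R(Y,Z)W=(ZY^\top-YZ^\top)\Gamma W .$$
Both tensors are non-zero if $m,n\ge2$. For $n=1$ equation \eqref{mat} is the flat equation \eqref{vec} with $\nu=1$. For $m=1$ and scalar $a$ it is the torsion-free equation (3.2) of \cite{MS} with $\lambda=1$.

\head{Example 3.} Let $\omega\ne0$ be a constant skew-symmetric form on $\mathbb R^N$, and put $\alpha=\omega(u,u_x)$. Consider
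\begin{equation}\label{IS}
u_t=u_{xxx}+3\alpha u_{xx}+3(\alpha_x+\alpha^2)u_x+3\big(\omega(u_x,u_{xx})-\alpha\alpha_x\big)u .
\end{equation}
By analogy with the Ibragimov--Shabat equation \cite{IS}, it arises from
$$w_t=w_{xxx},\qquad z_x=2\omega(w,w_x),\qquad z_t=2\omega(w,w_{xxx})-4\omega(w_x,w_{xx})$$
by the substitution $u=w/\sqrt z$. Indeed, $v_k=z^{-1/2}\p_x^kw=(D_x+\alpha)^ku$, and the equation
$$u_t=v_3-\big(\omega(u,v_3)-2\omega(v_1,v_2)\big)u$$
expands to \eqref{IS}. The flow $w_s=\p_x^5w$ gives in the same way the symmetry
$$u_s=v_5-\big(\omega(u,v_5)-2\omega(v_1,v_4)+2\omega(v_2,v_3)\big)u .$$
It has the form \eqref{sym}, because the terms $\omega(u,u_5)u$ cancel. So \eqref{IS} is integrable. Its connection is
$$A(Y,Z)=\omega(u,Y)Z+\omega(u,Z)Y+\big(\omega(Y,Z)-\omega(u,Y)\,\omega(u,Z)\big)u,$$
and at $u=0$ we find $R(Y,Z)=2\omega(Y,Z)\,{\rm Id}$. Hence there is no non-zero parallel bilinear form on a domain containing the origin. By Theorem 3, every polynomial conserved density of weight at least two is trivial there. Thus the part of the Conjecture about symmetries extends to systems with torsion (Theorem 1), but the part about conservation laws does not.

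\end{document}
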